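# A short proof of the symmetric Datalog dichotomy for conservative CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starke proved that the constraint satisfaction problem of a finite conservative structure is solved by symmetric linear Datalog unless the structure pp-defines a two-element order or parity relation. We give a short proof. Its main tool is a single ternary polymorphism, a weak form of the discriminator, which handles constraints of all arities at once. The only outside result used to construct the Datalog program is the classical correspondence between polymorphisms and pp-definitions. The proof also lowers the bound on the arity of the program from doubly to singly exponential in the domain size.

## 1. Introduction

Let $\mathbb B$ be a relational structure with a finite signature and a finite nonempty domain $B$. The problem $\mathrm{CSP}(\mathbb B)$ asks whether a given finite structure has a homomorphism to $\mathbb B$. The structure $\mathbb B$ is *conservative* if every subset of $B$ is one of its relations. A relation is *pp-definable* if it can be defined from the relations of $\mathbb B$ and equality using $\wedge$ and $\exists$. A *polymorphism* is an operation on $B$ that, applied coordinatewise, preserves every relation of $\mathbb B$.

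For $a\ne b$ put
$$O_{a,b}=\{(a,a),(a,b),(b,b)\},\qquad P_{a,b}=\{(b,b,b),(a,a,b),(a,b,a),(b,a,a)\}.$$
Let $\text{st-Con}=(\{0,1\};\{0\},\{1\},O_{0,1})$ and $\mathrm{3Lin}_2=(\{0,1\};\{0\},\{1\},P_{0,1})$.

A *Hagemann–Mitschke chain* is a sequence of ternary operations $p_1,\dots,p_j$ satisfying
$$p_1(x,y,y)=x,\qquad p_i(x,x,y)=p_{i+1}(x,y,y),\qquad p_j(x,x,y)=y.$$
A *3-4 WNU* is a pair of operations $w_3,w_4$, of arities 3 and 4, each satisfying $w(y,x,\dots,x)=\dots=w(x,\dots,x,y)$, such that $w_3(y,x,x)=w_4(y,x,x,x)$.

A Datalog program is *symmetric linear* if it meets two conditions. First, each rule body contains at most one derived predicate (IDB). Second, whenever the program contains a rule $P(\bar x)\leftarrow Q(\bar y)\wedge\eta$ with $Q$ an IDB, it also contains $Q(\bar y)\leftarrow P(\bar x)\wedge\eta$. A program *solves* $\mathrm{CSP}(\mathbb B)$ if it derives its goal on exactly those inputs that have no homomorphism to $\mathbb B$.

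**Theorem (Starke [17]).** *Suppose that $\mathbb B$ is conservative or, more generally, that every subset of $B$ with at most three elements is pp-definable. The following are equivalent.*

1. *$\mathrm{CSP}(\mathbb B)$ is solved by a symmetric linear Datalog program.*
2. *The polymorphisms of $\mathbb B$ include a Hagemann–Mitschke chain and a 3-4 WNU.*
3. *$\mathbb B$ pp-constructs (in the sense of [2]) neither $\text{st-Con}$ nor $\mathrm{3Lin}_2$.*
4. *There are no distinct $a,b\in B$ for which $O_{a,b}$ or $P_{a,b}$ is pp-definable in $\mathbb B$.*

*If these conditions hold, then $\mathrm{CSP}(\mathbb B)$ is in $\mathrm L$. Otherwise it is $\mathrm{NL}$-hard or $\mathrm{Mod}_2\mathrm L$-hard.*

The substance of the theorem is (4)⇒(1), which we prove in Sections 2–4. The other assertions follow from standard results, as they do in [17]. We derive them in Section 5.

### Previous work

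Egri, Larose and Tesson introduced symmetric Datalog [8]. The theorem is the conservative case of a conjecture from [8, 15]. Dalmau and Larose [6] proved that conjecture for structures with a Maltsev polymorphism, and Kazda [13] reduced it to the corresponding conjecture for linear Datalog.

Egri, Hell, Larose and Rafiey [7] proved the logspace dichotomy for list homomorphisms to digraphs. Dalmau, Egri, Hell, Larose and Rafiey [5] obtained symmetric Datalog programs for conservative structures with at most binary relations. Starke [17] extended their argument to all arities. To my knowledge, his is the only previous proof of the full theorem.

That proof imports three lemmas from [5], on good pairs and on zigzag expansions of walks. It unfolds a minimal counterexample along a walk and then repeatedly repairs a solution of the unfolded instance. Justifying the repair takes two lemmas on relations of higher arity and six further lemmas built around separating and avoiding walks. Three more lemmas simulate Datalog programs inside one another.

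### What is new

Our proof of (4)⇒(1) consists of four short lemmas and one induction. It uses no result from [5], [7], [13] or [17]. The simplifications are these.

* **One operation.** Condition (4) is used only to obtain a polymorphism $q$ with $q(a,b,b)=a$ for some $a\neq b$, such that $q(x,y,z)\in\{x,z\}$ and $q(x,x,z)=z$ on every list.
* **One Boolean algebra.** The analysis of walks, zigzags and higher arities is replaced by the observation that certain ways of mixing two tuples of a constraint form a Boolean algebra (Lemma 4).
* **No unfolding or repair.** An explicit formula gives an endomorphism that shrinks the counterexample itself.

The proof covers the case of subsets of size at most three directly, whereas [17] derives it by a further argument. It gives IDBs of arity at most $(2r+1)|B|^{2|B|}$, where $r\ge1$ bounds the arities of $\mathbb B$. The bound obtained in [17] is doubly exponential in $|B|$.

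Several ideas are borrowed. Eliminating one extremal pair of values at a time, by recursing on a component of a graph of triples, comes from [7]. Counterexamples with minimal lists are used in [17], following [5]. Shrinking an instance by a consistent family of unary maps is an idea of Maróti [16]; see also [4, §4.2]. Lemma 3(b) is a form of the known technique of nesting symmetric programs [6, 13, 17].

## 2. A weak discriminator

In Sections 2–4 we assume the hypothesis of the theorem and condition (4). We use one classical fact [3, 10]:

> A nonempty relation on $B$ is pp-definable in $\mathbb B$ if and only if it is preserved by all polymorphisms of $\mathbb B$.

In particular, every polymorphism preserves every subset of size at most three. So a polymorphism of arity at most three always returns one of its arguments.

**Lemma 1.** *For all distinct $a,b\in B$ there is a polymorphism $\mu$ with $\mu(a,b,b)=a$ and $\mu(b,a,b)=\mu(a,a,b)=b$.*

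*Proof.* Write $a=1$ and $b=0$, and let
$$U=\{(\mu(1,0,0),\,\mu(0,1,0),\,\mu(1,1,0)) : \mu\text{ a ternary polymorphism}\}\subseteq\{0,1\}^3.$$
We must show that $100\in U$. Polymorphisms are closed under composition, so they all preserve $U$. The three projections give $101,011,000\in U$.

By (4), some polymorphism maps a sequence of pairs from $\{11,01,00\}$ to the pair $10$. Identify the arguments that receive the same pair. This gives a ternary polymorphism $\mu$ with $\mu(1,0,0)=1$ and $\mu(1,1,0)=0$. If $\mu(0,1,0)=0$, we are done.

Otherwise $\mu(x,y,0)=x+y \bmod 2$ on $\{0,1\}$. Then $U$ is a subspace of $\mathbb F_2^3$ containing the plane $P_{1,0}=\{000,101,011,110\}$. By (4), $U\ne P_{1,0}$. Hence $U=\mathbb F_2^3$. ∎

Call a ternary operation $q$ a *weak discriminator on* $C\subseteq B$ if
$$q(c,u,d)\in\{c,d\}\quad\text{and}\quad q(c,c,d)=d\qquad\text{for all }c,u,d\in C.$$
The first condition includes $q(d,u,d)=d$.

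By a *graph* on $B$ we mean a set $E$ of two-element subsets of $B$. Subsets of $B$ of size at most one count as cliques.

**Lemma 2.** *For every graph $E\neq\emptyset$ on $B$, there are an edge $\{a,b\}\in E$ and a polymorphism $q$ such that $q(a,b,b)=a$ and $q$ is a weak discriminator on every clique of $E$.*

*Proof.* For a binary polymorphism $f$, let
$$K_f=\{(c,d):\{c,d\}\in E,\ f(c,d)=c\}.$$
This set is nonempty when $f$ is the first projection. Choose $f$ so that $K_f$ is nonempty and minimal under inclusion, and pick $(a,b)\in K_f$. For any binary polymorphism $g$, the set associated with $g(f(x,y),y)$ is $K_f\cap K_g$. Minimality therefore gives:
$$\text{if } g(a,b)=b, \text{ then } g(c,d)=d \text{ for all }(c,d)\in K_f. \tag{$*$}$$

Take $\mu$ from Lemma 1 and define
$$p(x,y,z)=\mu\bigl(f(x,z),f(y,z),z\bigr),\qquad q(x,y,z)=p\bigl(p(x,y,z),y,z\bigr).$$
Then $p(a,b,b)=a$, and hence $q(a,b,b)=a$.

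We claim that $p(c,c,d)=p(d,c,d)=d$ whenever $c,d$ lie in a clique. If $f(c,d)=d$, both values are $\mu(d,d,d)=d$. Otherwise $(c,d)\in K_f$, and the two values are $\mu(c,c,d)$ and $\mu(d,c,d)$. Both equal $d$, by $(*)$ applied to $\mu(x,x,y)$ and $\mu(y,x,y)$.

Now let $c,u,d$ lie in a clique. Then $q(c,c,d)=p(d,c,d)=d$. According as $p(c,u,d)$ is $c$, $u$ or $d$, the value $q(c,u,d)$ is $p(c,u,d)=c$, $p(u,u,d)=d$ or $p(d,u,d)=d$. ∎

## 3. Instances and refutations

### Instances

Fix $r\ge1$ bounding the arities of $\mathbb B$. An *instance* $I$ consists of a finite set $V$ of variables, a *list* $L(v)\subseteq B$ for each $v\in V$, and a set of constraints. A *constraint* is a relation $R\subseteq\prod_{v\in S}L(v)$ preserved by all ternary polymorphisms, where the *scope* $S\subseteq V$ satisfies $0\le |S|\le r$. An assignment $\alpha\in B^V$ *satisfies* $R$ if $\alpha|_S\in R$. A *solution* is an assignment that satisfies all constraints.

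We modify instances in two ways. Both produce instances, because ternary polymorphisms preserve all subsets of $B$.

* For $c\in L(x)$, the instance $I+[x=c]$ has the additional constraint $\{c\}$ on the variable $x$.
* Let $Z\subseteq V$, and let $M(z)\subseteq L(z)$ for $z\in Z$. The instance $I|M$ has variables $Z$ and lists $M$. For each constraint $R$ of $I$, with scope $S$, it has the constraint
$$R|M=\{s|_{S\cap Z}: s\in R,\ s_z\in M(z)\text{ for all }z\in S\cap Z\}.$$

If $Z=V$ and $I$ is unsatisfiable, then so is $I|M$.

An *endomorphism* of $I$ is a family $e$ of maps $e_v:L(v)\to L(v)$, for $v\in V$, that, applied coordinatewise, maps each constraint into itself.

### Refutations

A *$k$-statement* is a truth-valued function on $B^V$ that depends on at most $k$ variables. We regard constraints as statements, and write $\top$ and $\bot$ for the constant statements. Two statements are *equivalent modulo* $R$ if they agree on all assignments that satisfy $R$.

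A *$k$-chain* in $I$ is a finite sequence of $k$-statements in which any two consecutive statements are equal, or are equivalent modulo some constraint of $I$. Chains can be reversed and concatenated. We call $I$ *$k$-refutable* if it has a $k$-chain from $\top$ to $\bot$.

**Lemma 3.**

**(a)** *Let $e$ be an endomorphism of $I$, and let $M(v)=e_v(L(v))$ for $v\in V$. If $I|M$ is $k$-refutable, then so is $I$.*

**(b)** *Let $Z\subseteq V$ and $M(z)\subseteq L(z)$ for $z\in Z$. Suppose that $I+[z=u]$ is $\ell$-refutable for all $z\in Z$ and $u\in L(z)\setminus M(z)$. If $I|M$ is $k$-refutable, then $I$ is $(k+\ell+r)$-refutable.*

*Proof.* (a) Extend each $e_v$ arbitrarily to a map $B\to B$. If $\alpha$ satisfies $R$, then $e(\alpha)$ satisfies $R|M$. So replacing each statement $\varphi$ by $\varphi\circ e$ turns a refutation of $I|M$ into one of $I$.

(b) Let $\varphi,\psi$ be $k$-statements that are equivalent modulo $R|M$, where $R$ has scope $S$. It suffices to join them by a $(k+\ell+r)$-chain in $I$.

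Let $z\in S\cap Z$ and $u\in L(z)\setminus M(z)$, and let $\top=\chi_0,\dots,\chi_j=\bot$ be an $\ell$-chain in $I+[z=u]$. For any statement $\theta$, the statements
$$\theta\wedge(z\ne u\ \vee\ \chi_i),\qquad i=0,\dots,j,$$
form a chain in $I$ from $\theta$ to $\theta\wedge(z\neq u)$. Indeed, steps modulo $z=u$ become equalities, and all other steps remain valid.

Now go from $\varphi$ to $\varphi\wedge R$ in one step, and then add all these conjuncts $z\ne u$, one after another. We reach $\varphi\wedge R^*$, where
$$R^*=R\wedge\bigwedge_{z\in S\cap Z}\bigl(z\in M(z)\bigr).$$
Each statement on the way depends only on $S$, the variables of $\varphi$, and the variables of one $\chi_i$. In the same way, $\psi$ is joined to $\psi\wedge R^*$. Since $R^*$ implies $R|M$, we have $\varphi\wedge R^*=\psi\wedge R^*$. ∎

## 4. Proof of (4)⇒(1)

### Switches

Let $I$ be an instance, and let $q$ be a polymorphism that is a weak discriminator on every list of $I$.

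A *switch* is a triple $\sigma=(v,c,d)$, where $c,d\in L(v)$ are distinct and $q(c,d,d)=c$. Its *test* is the 1-statement
$$T_\sigma(\alpha):\qquad q(c,\alpha_v,d)=c.$$
The test is false when $\alpha_v=c$ and true when $\alpha_v=d$. Two switches are *adjacent* if their tests are equivalent modulo some constraint of $I$. This defines an undirected graph on the switches.

**Lemma 4.** *Let $\Gamma$ be a connected component of this graph. Let $R$ be a constraint with scope $S$, and let $s,t\in R$. Then $R$ contains the tuple that agrees with $s$ on $\{v\in S:(v,s_v,t_v)\in\Gamma\}$ and with $t$ elsewhere.*

*Proof.* For $Y\subseteq S$, let $t^Y$ be the tuple that agrees with $s$ on $Y$ and with $t$ elsewhere. Let $N$ be the set of $v\in S$ for which $\sigma_v=(v,s_v,t_v)$ is a switch, and put
$$\mathcal A=\{Y\subseteq N: t^Y\in R\}.$$
Checking each coordinate gives
$$q(s,t,t)=t^N,\qquad q(t^Y,t^{Y'},t)=t^{Y\setminus Y'}\quad\text{for } Y,Y'\subseteq N.$$
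So $\mathcal A$ contains $N$ and is closed under differences. That is, $\mathcal A$ is a Boolean algebra of subsets of $N$.

For every $u\in R$ we also have
$$q(t^N,u,t)=t^{Y_u},\qquad\text{where } Y_u=\{v\in N: q(s_v,u_v,t_v)=s_v\}.$$
Hence $Y_u\in\mathcal A$. If $v$ and $w$ lie in the same atom of $\mathcal A$, they therefore lie in the same sets $Y_u$. This says exactly that the tests of $\sigma_v$ and $\sigma_w$ are equivalent modulo $R$. Thus $\{v\in N:\sigma_v\in\Gamma\}$ is a union of atoms, and so it belongs to $\mathcal A$. ∎

### The induction

For $n\ge1$ and $m\ge0$, define $k(n,m)$ by $k(1,m)=k(n,0)=0$ and, for $n\ge2$ and $m\ge1$,
$$k(n,m)=k(n-1,m)+k(n,m-1)+2r+1.$$

**Proposition 5.** *Let $E$ be a graph on $B$ with $m$ edges. Every unsatisfiable instance whose lists are cliques of $E$ of size at most $n$ is $k(n,m)$-refutable.*

*Proof.* We use induction on $n+m$. If $n=1$ or $m=0$, all lists have at most one element. An unsatisfiable instance then has an empty constraint, and $\top$ and $\bot$ are equivalent modulo that constraint.

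Let $n\ge2$ and $m\ge1$. Suppose that $I$ is a counterexample with $\sum_v|L(v)|$ as small as possible. By Lemma 3(a), *every endomorphism of $I$ consists of bijections*. Take $a,b,q$ from Lemma 2, and put $\ell=k(n-1,m)+r+1$.

**Claim.** *If $a,b\in L(x)$, then $I+[x=a]$ or $I+[x=b]$ is $\ell$-refutable.*

Let $\Gamma$ be the component of the switch $(x,a,b)$, and let $Z$ be the set of variables that occur in $\Gamma$. For $z\in Z$ put
$$M_a(z)=L(z)\setminus\{d:(z,c,d)\in\Gamma\text{ for some }c\},$$
$$M_b(z)=L(z)\setminus\{c:(z,c,d)\in\Gamma\text{ for some }d\}.$$
These lists have at most $n-1$ elements.

Let $(z,c,d)\in\Gamma$. A path in $\Gamma$ gives a 1-chain from $T_{(x,a,b)}$ to $T_{(z,c,d)}$. Its first statement is equivalent to $\bot$ modulo $x=a$, and its last is equivalent to $\top$ modulo $z=d$. So $I+[x=a]+[z=d]$ is 1-refutable. Likewise, with $\top$ and $\bot$ exchanged, $I+[x=b]+[z=c]$ is 1-refutable.

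Consequently, if either of the instances
$$(I+[x=a])|M_a,\qquad (I+[x=b])|M_b$$
is unsatisfiable, the Claim follows from the induction hypothesis and Lemma 3(b).

Suppose instead that they have solutions $g$ and $h$, respectively. Then $g_x=a$ and $h_x=b$. Define $e_v:L(v)\to L(v)$ by
$$e_v(c)=\begin{cases}q(g_v,h_v,c)&\text{if }v\in Z\text{ and }(v,g_v,h_v)\in\Gamma,\\ c&\text{otherwise.}\end{cases}$$

We show that $e$ is an endomorphism of $I$. Let $R$ be a constraint with scope $S$. Since $g$ and $h$ are solutions, there are $s,t\in R$ that agree on $S\cap Z$ with $g$ and $h$, respectively. All switches in $\Gamma$ have their variable in $Z$. So the set
$$Y=\{v\in S:(v,s_v,t_v)\in\Gamma\}$$
consists of exactly those $v\in S$ for which the first case in the definition of $e_v$ applies. By Lemma 4, $t^Y\in R$. For every $u\in R$ we then have
$$e(u)=q(t^Y,t,u)\in R,$$
because the right-hand side is $q(g_v,h_v,u_v)$ at $v\in Y$, and is $q(t_v,t_v,u_v)=u_v$ at $v\notin Y$.

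Thus $e$ is an endomorphism. But $e_x(a)=q(a,b,a)=a$ and $e_x(b)=q(a,b,b)=a$, so $e_x$ is not a bijection. This contradiction proves the Claim.

Now, from each list $L(x)$ that contains both $a$ and $b$, delete a value $c\in\{a,b\}$ for which $I+[x=c]$ is $\ell$-refutable. Leave the other lists unchanged. The resulting lists $M$ are cliques of $E\setminus\{\{a,b\}\}$. By induction, the unsatisfiable instance $I|M$ is $k(n,m-1)$-refutable. Since $k(n,m-1)+\ell+r=k(n,m)$, Lemma 3(b) shows that $I$ is $k(n,m)$-refutable, a contradiction. ∎

### The program

Apply Proposition 5 to the complete graph on $B$, with $n=|B|$ and $m=\binom n2$. Every unsatisfiable instance is $k$-refutable, where by Pascal's rule
$$k=k(n,m)=(2r+1)\left(\binom{m+n-1}{n-1}-1\right)\le(2r+1)\,n^{2n}.$$

The program has an IDB $[P]$ for each relation $P\subseteq B^j$ with $0\le j\le k$. The two nullary IDBs are $[\top]$ and the goal $[\bot]$. Its rules, written over a fixed set of $(2k+1)r$ variables, are:

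* $[\top]\leftarrow\eta$, for every atom $\eta$ in the signature of $\mathbb B$;
* $[P](\bar x)\leftarrow[Q](\bar y)\wedge\eta$, whenever $\eta$ is a conjunction of at most $2k+1$ such atoms, every variable of $\bar x$ and $\bar y$ occurs in $\eta$, and $\eta\to(P(\bar x)\leftrightarrow Q(\bar y))$ holds in $\mathbb B$.

This program is finite, linear and symmetric.

Suppose that the input $\mathbb A$ has a homomorphism $\alpha$ to $\mathbb B$. By induction on derivations, every derived fact $[P](\bar v)$ satisfies $\alpha(\bar v)\in P$. So the goal is not derived.

Suppose that $\mathbb A$ has no homomorphism to $\mathbb B$. Form the instance whose variables are the elements occurring in facts of $\mathbb A$, with all lists equal to $B$. For each fact, include the constraint consisting of the assignments to its elements that make it true in $\mathbb B$. This instance is unsatisfiable, so it has a $k$-chain from $\top$ to $\bot$. We may assume that the chain has no repeated statements.

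Write each statement of the chain as $P(\bar v)$ with $P$ of arity at most $k$, using the nullary relations at the two ends. The program derives $[\top]$, since $\mathbb A$ has at least one fact. Each step of the chain is then an application of a rule of the second kind. For $\eta$, take the fact that justifies the step, together with one fact containing each of the at most $2k$ variables of the two statements. Hence the program derives the goal. This proves (4)⇒(1). ∎

## 5. The remaining assertions

**(1)⇒(2).** All singletons are pp-definable, so $\mathbb B$ is a core and its polymorphisms are idempotent. We use three published results.

* If the CSP of a finite core is solved by symmetric linear Datalog, then the variety generated by its algebra of idempotent polymorphisms omits the tame congruence types 1, 2, 4 and 5 ([15, Theorem 4.2], using [9]).
* A locally finite variety that omits types 1, 4 and 5 has a Hagemann–Mitschke chain of terms ([12, Theorem 9.14] and [11]).
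* A locally finite variety that omits types 1 and 2 has 3-4 WNU terms [14].

Together they give (2).

**(2)⇒(3).** An identity has *height one* if each side contains exactly one operation symbol. If $\mathbb B$ pp-constructs a finite structure $\mathbb C$, then every system of height-one identities satisfied by polymorphisms of $\mathbb B$ is also satisfied by polymorphisms of $\mathbb C$ [2]. The polymorphisms of $\mathbb B$, $\text{st-Con}$ and $\mathrm{3Lin}_2$ are all idempotent. For these structures, the two end conditions of a Hagemann–Mitschke chain can therefore be written as $p_1(x,y,y)=p_1(x,x,x)$ and $p_j(x,x,y)=p_j(y,y,y)$. So it suffices to check that (2) fails for $\text{st-Con}$ and for $\mathrm{3Lin}_2$.

The polymorphisms of $\text{st-Con}$ are monotone. A Hagemann–Mitschke chain would give
$$1=p_1(1,0,0)\le p_1(1,1,0)=p_2(1,0,0)\le\dots\le p_j(1,1,0)=0.$$
The polymorphisms of $\mathrm{3Lin}_2$ are the sums modulo 2 of an odd number of variables. The identities for $w_4$ would force its four coefficients to be equal, which is impossible.

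**(3)⇒(4).** The structures $(B;\{a\},\{b\},O_{a,b})$ and $(B;\{a\},\{b\},P_{a,b})$ are homomorphically equivalent to $\text{st-Con}$ and $\mathrm{3Lin}_2$, respectively. So if $O_{a,b}$ or $P_{a,b}$ is pp-definable, then $\mathbb B$ pp-constructs one of these two structures.

**Complexity.** Symmetric linear Datalog programs can be evaluated in logarithmic space [8], so (1) implies $\mathrm{CSP}(\mathbb B)\in\mathrm L$. The problems $\mathrm{CSP}(\text{st-Con})$ and $\mathrm{CSP}(\mathrm{3Lin}_2)$ are complete for $\mathrm{NL}$ and $\mathrm{Mod}_2\mathrm L$, respectively [1], and pp-constructions give logspace reductions [2]. So if (3) fails, then $\mathrm{CSP}(\mathbb B)$ is hard for one of these classes. This completes the proof of the theorem. ∎
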